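\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ptop}{\Pi_{\mathrm{top}}}
\newcommand{\Pbot}{\Pi_{\mathrm{bot}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An asymptotic formula for the proportion of permutations\\
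contained in transitive subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic formula, valid as $n\to\infty$ through all integers, for the probability that a random permutation of degree $n$ lies in a transitive group other than $\cS_n$ or $\cA_n$. Eberhard, Ford and Koukoulopoulos had found this probability up to a constant factor when $n$ has a bounded prime factor, and up to a factor $n^{o(1)}$ otherwise. For $n$ coprime to $6$ our formula is a sum over the divisors of $n$. For the remaining $n$ it involves a smooth periodic function of $\log n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $T(n)$ be the probability that a uniformly random $\pi\in\cS_n$ belongs to some transitive subgroup other than $\cS_n$ or $\cA_n$, and let $p$ be the least prime factor of $n$. Put
\[
 \theta_m=\frac{m-1}{\log m},\qquad \delta_m=\theta_m\log\theta_m-\theta_m+1 .
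\]
Eberhard, Ford and Koukoulopoulos \cite[Theorem 1.1]{EFK} proved that $T(n)$ has order $n^{-\delta_p}(\log n)^{-3/2}$ if $p\le3$, and order $n^{-1+1/(p-1)}$ if $p\ge5$ is bounded. For $p\to\infty$ they obtained $T(n)=n^{-1+o(1)}$. We replace all of these estimates by an asymptotic formula.

Two definitions are needed. First, let
\[
 \eps(n)=1_{n\text{ is a prime power}}+\tfrac12\,1_{n-1\text{ is a power of }2}.
\]
Second, for $d\ge4$ take two independent random multisets, in each of which the integers $i=1,2,\dots$ have independent Poisson multiplicities with means $1/(di)$. Let $X_d$ be the number of ways to select a finite subcollection from each so that the two sums are equal. Repeated elements count as distinct and the empty selection is allowed, so $X_d\ge1$. For $\nu\ge5$ let
\[
 c_\nu=\frac{\nu^{1-1/(\nu-1)}}{\Gamma(1/(\nu-1))}\,\E\frac1{X_{\nu-1}} .
\]
We will see that $c_\nu>0$ and that $c_\nu\to1$ as $\nu\to\infty$.

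\begin{theorem}\label{trans}
There are smooth functions $f_2,f_3:\R/\Z\to(0,\infty)$ such that, as $n\to\infty$ and uniformly in the least prime factor $p$ of $n$,
\[
 T(n)\sim
 \begin{cases}
  f_p(\theta_p\log n)\,n^{-\delta_p}(\log n)^{-3/2}&\text{if }p\le3,\\[2mm]
  \displaystyle\frac1n\Bigg(1+\eps(n)+\sum_{\substack{\nu\mid n\\1<\nu<n}}
     \Big(c_\nu n^{1/(\nu-1)}+2n^{1/\nu}-2\Big)\Bigg)&\text{if }p\ge5.
 \end{cases}
\]
\end{theorem}

In particular the order of magnitude left open in \cite{EFK} is
\[
 T(n)\asymp\frac1n\sum_{\nu\mid n,\ \nu>1}n^{1/(\nu-1)}\qquad(p\ge5).
\]
Writing $\tau$ for the divisor function, we see that $nT(n)$ is bounded along a sequence exactly when $p\gg\log n$ and $\tau(n)\ll1$ along it. If $p/\log n\to\infty$, then $nT(n)\sim\tau(n)-1+\eps(n)$.

The study of $T(n)$ goes back to {\L}uczak and Pyber \cite{LuPy}, who showed that $T(n)\to0$. Diaconis, Fulman and Guralnick \cite{DFG} gave bounds for the contributions of imprimitive and of primitive groups, and Eberhard, Ford and Green \cite{EFG} obtained the correct lower bound for even $n$ by adapting Ford's work \cite{Ford} on divisors.

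As in \cite{EFK}, the two kinds of transitive group are treated separately. Let $I(n,\nu)$ be the probability that $\pi$ preserves a partition into $\nu$ blocks of equal size. Call $\pi$ \emph{imprimitive} if it does so for some $1<\nu<n$, and let $I(n)$ be the probability of this.

\begin{theorem}\label{imprimitive}
\textup{(a)} Fix $\nu\ge2$. As $n\to\infty$ through multiples of $\nu$,
\[
 I(n,\nu)\sim\begin{cases}
 f_\nu(\theta_\nu\log n)\,n^{-\delta_\nu}(\log n)^{-3/2}&\text{if }\nu\le4,\\
 c_\nu n^{-1+1/(\nu-1)}&\text{if }\nu\ge5,
 \end{cases}
\]
with $f_\nu$ as in Theorem~\ref{main} below.

\textup{(b)} If $n$ is composite and $p\to\infty$, then $I(n)\sim M(n)/n$, where
\[
 M(n)=1+\sum_{\nu\mid n,\ 1<\nu<n}\big(n^{1/(\nu-1)}+2n^{1/\nu}-2\big).
\]
\end{theorem}

Let $P^*(n)$ be the probability that $\pi$ is neither imprimitive nor an $n$-cycle, and yet lies in a primitive group other than $\cS_n$ or $\cA_n$.

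\begin{theorem}\label{primitive}
For odd $n$ we have $P^*(n)=\eps(n)/n+O(n^{-6/5+o(1)})$.
\end{theorem}

Theorem~\ref{primitive} depends on the classification of finite simple groups, through the papers \cite{GMPS,GuSp}. Theorem~\ref{imprimitive} does not.

The hardest cases of Theorem~\ref{imprimitive} are those with $\nu\le4$. They reduce to the study of the probability $i_m(n)$ that $\pi$ has $m$ disjoint fixed (that is, invariant) sets of size $n/m$. Define
\[
 g_m(t)=\sum_{s\in\Z}\theta_m^{\,t-s}\big(1-\exp(-m^{s-t})\big).
\]
Since $1<\theta_m<m$, this is a smooth positive function on $\R/\Z$.

\begin{theorem}\label{main}
Let $m\in\{2,3,4\}$. There is a finite nonzero Borel measure $\mu_m$ on $\R/\Z$ such that, with $f_m=g_m*\mu_m$,
\[
 i_m(n)\sim f_m(\theta_m\log n)\,n^{-\delta_m}(\log n)^{-3/2}
\]
as $n\to\infty$ through multiples of $m$.
\end{theorem}

The closest earlier work is that of Green and Sawhney \cite{GS}. They proved a formula of this shape, with the function $g_2$, for the limit as $n\to\infty$ of the probability of having a fixed set of size $k$. That limit does not cover $k=n/2$, or several fixed sets at once, and we use none of their results. We do take our general plan from them: tilt a Poisson model, record the cycle counts as a random walk above a barrier (the barrier is due to Ford \cite{Ford}), and show that the number of solutions is approximately Poisson once the longest and shortest cycles are known. We reach the Poisson law using only a second moment estimate and the resampling of boundedly many cycles. The second moment estimate is modelled on the treatment of pairs of partitions in \cite{Kou} and \cite[Section 5]{EFK}.

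\begin{remark}
The measure $\mu_m$ is constructed as a limit in Section~\ref{sec:limit}. We do not evaluate it numerically, and we do not decide whether $f_m$ is constant.
\end{remark}

\section{Outline of the proof}\label{sec:outline}

In this section we deduce Theorem~\ref{imprimitive}(a) from Theorem~\ref{main}, and Theorem~\ref{trans} from Theorems~\ref{imprimitive} and~\ref{primitive}. Theorem~\ref{main} is then proved in Sections~\ref{sec:model}--\ref{sec:poisson}, Theorem~\ref{imprimitive}(b) in Section~\ref{sec:imprimitive}, and Theorem~\ref{primitive} in Section~\ref{sec:primitive}.

We quote three estimates from \cite[Theorems 1.2--1.4]{EFK}. For each fixed $m\ge2$ and for $m\mid n$,
\begin{equation}\label{efk1}
 i_m(n)\asymp_m n^{-\delta_m}(\log n)^{-3/2}.
\end{equation}
Uniformly for divisors $\nu$ of $n$,
\begin{equation}\label{efk2}
 I(n,\nu)\ll n^{-\delta_\nu}\quad(2\le\nu\le4),\qquad
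 I(n,\nu)\ll n^{-1+1/(\nu-1)}+n^{-1+\nu/n}\quad(5\le\nu<n).
\end{equation}
Finally, $\pi$ lies in a primitive group other than $\cS_n$ or $\cA_n$ with probability $P(n)\le n^{-1+o(1)}$. The sequence $\delta_m$ is increasing, with $\delta_2=0.086\ldots$, $\delta_3=0.270\ldots$, $\delta_4=0.506\ldots$, $\delta_5=0.777\ldots$ and $\delta_6>1$.

A fixed set is \emph{$d$-divisible} if all its cycles have length divisible by $d$. We use the following criterion from \cite[Section 1]{EFK}.
\begin{quote}
$(*)$\quad $\pi$ preserves a system of $\nu$ blocks of size $s$ if and only if, for some partition $(d_i)$ of $\nu$, it has disjoint fixed sets $A_i$ such that $A_i$ is $d_i$-divisible and $|A_i|=d_is$.
\end{quote}
We will often count tuples of disjoint fixed sets with prescribed sizes $k_i$, where $\sum k_i\le n$, and with prescribed conditions on their cycle types. The expected number of such tuples is the product over $i$ of the proportion of $\cS_{k_i}$ satisfying the $i$th condition.

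Let $u(N,d)$ be the proportion of $d$-divisible permutations in $\cS_N$, with $u(0,d)=1$. Then $\sum_ku(kd,d)z^k=(1-z)^{-1/d}$. For $d\ge2$ and $N$ a positive multiple of $d$,
\begin{equation}\label{u}
 Nu(N,d)=\prod_{1\le i<N/d}\Big(1+\frac1{id}\Big)
 =N^{1/d}\Big(1+O\Big(\frac{\log d}d\Big)\Big),\qquad u(N,d)\le N^{-1+1/d};
\end{equation}
see \cite[Lemma 2.1(a)]{EFK} and its proof. A \emph{core of type $(r,d)$} is a $d$-divisible fixed set of size $n-r$. The expected number of these is $u(n-r,d)$.

\begin{lemma}\label{core}
Fix $\nu\ge5$ and let $\nu\mid n$. The probability that $\pi$ has a core of type $(n/\nu,\nu-1)$ is asymptotic to $c_\nu n^{-1+1/(\nu-1)}$. Moreover $c_\nu>0$, and $c_\nu\to1$ as $\nu\to\infty$.
\end{lemma}

\begin{proof}
Put $d=\nu-1$ and $N=n-n/\nu$, and let $X$ be the number of cores of this type. Giving each core the weight $1/X$, we get
\[
 \P(X>0)=u(N,d)\,\E^*\frac1X .
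\]
Under $\E^*$ the permutation is a disjoint union of independent permutations $\pi_1$ and $\pi_2$, where $\pi_1$ is uniform among the $d$-divisible elements of $\cS_N$ and $\pi_2$ is uniform in $\cS_{n/\nu}$. The generating function gives $u(N,d)\sim(n/\nu)^{-1+1/d}/\Gamma(1/d)$.

Every core arises from the domain of $\pi_1$ by exchanging a fixed set of $\pi_1$ for a $d$-divisible fixed set of $\pi_2$ of the same size $kd\le N/4$. For $k\ge1$ the expected number of such exchanges is
\[
 u(kd,d)^2\,\frac{u(N-kd,d)}{u(N,d)}\ll k^{-3/2}.
\]
So exchanges with $k>k_0$ exist with probability $O(k_0^{-1/2})$, uniformly in $n$. The numbers of cycles of lengths $d,2d,\dots,k_0d$ in $\pi_1$ and in $\pi_2$ converge to independent Poisson variables with means $1/d,\dots,1/(k_0d)$. This follows from their factorial moments, since $u(N-kd,d)/u(N,d)\to1$ for fixed $k$. Hence $X$ converges in law to $X_d$, which proves the first claim. The others follow from
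\[
 \E X_d=\sum_{k\ge0}u(kd,d)^2=1+O(d^{-3/2})\qquad\text{and}\qquad
 \frac1{\E X_d}\le\E\frac1{X_d}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{imprimitive}(a)]
We compare the partitions in $(*)$ as in \cite[Proposition 2.3]{EFK}. A partition with two parts larger than $1$ contributes $O_\nu(1/n)$. A partition with one part $d\ge2$ and $j$ parts equal to $1$ contributes $O_\nu(n^{-1+1/d-\delta_j})$, where $\delta_0=\delta_1=0$. For $\nu\le4$ all of these are $o(i_\nu(n))$, so Theorem~\ref{main} applies. For $\nu\ge5$ we have $\delta_\nu>1-1/(\nu-1)$, and
\[
 \frac1{\nu-j}-\delta_j<\frac1{\nu-1}\qquad(0\le j\le\nu-2,\ j\ne1),
\]
because $\delta_2>1/12$, $\delta_3>1/4$ and $\delta_4>1/2$. So only $(\nu-1,1)$ matters, and Lemma~\ref{core} applies.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{trans}]
Passing to a subsequence, we may assume that $p$ is constant or that $p\to\infty$. If $p$ is constant we use
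\[
 0\le T(n)-I(n,p)\le P(n)+\sum_{\nu\mid n,\ p<\nu<n}I(n,\nu).
\]
By \eqref{efk2} and $\tau(n)=n^{o(1)}$, the right side is $O(n^{-\delta_3})$ for $p=2$ and at most $n^{-1+1/p+o(1)}$ for $p\ge3$. Thus $T(n)\sim I(n,p)$. For $p\ge5$ the expression in Theorem~\ref{trans} is also asymptotic to $c_pn^{-1+1/(p-1)}$, as required.

Suppose that $p\to\infty$. We have $T(n)=I(n)+P^*(n)$ for composite $n$, and $T(n)=1/n+P^*(n)$ for prime $n$. Now apply Theorems~\ref{imprimitive}(b) and~\ref{primitive}, together with $c_\nu\to1$.
\end{proof}

\section{A Poisson model and a local-to-global bound}\label{sec:model}

Throughout Sections~\ref{sec:model}--\ref{sec:poisson} we fix $m\in\{2,3,4\}$, take $n$ to be a large multiple of $m$, and write
\[
 D=m-1,\qquad\theta=\theta_m,\qquad q=m^{1/D}=e^{1/\theta},\qquad x=(n/m)\one\in\Z^D.
\]
Here $\one$ is the all-ones vector. Vectors are measured in the supremum norm, and $(b)_k$ is the falling factorial. Let $H_a=\sum_{i\le a}1/i$ and put
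\[
 J=\lceil\theta H_n\rceil,\qquad\phi=J-\theta H_n,\qquad\vartheta=J/H_n=\theta+O(1/J).
\]
Thus $q^J\asymp n$ and $m^J\asymp n^D$.

Let $\Pi$ be a Poisson process of rate $1$ on $[0,J)$. The \emph{length} of a point $t$ is the integer $a=a(t)$ with $H_{a-1}<(J-t)/\vartheta\le H_a$, so that $a(t)=ne^{-t/\vartheta}+O(1)$. The numbers of points of lengths $a=1,\dots,n$ are independent Poisson variables with means $\vartheta/a$.

For a set $A$ of points, let $\|A\|$ be its total length. A \emph{colouring} of $A$ is a map $\chi:A\to\{0,\dots,D\}$, and its \emph{sum} is $\sigma(\chi)=\sum_{t\in A}a(t)e_{\chi(t)}$, where $e_0=0$ and $e_1,\dots,e_D$ is the standard basis of $\Z^D$. Let $\Sigma(A)$ be the set of these sums, and define the event
\[
 \cE=\{\|\Pi\|<n,\ x\in\Sigma(\Pi)\}.
\]
We call $[k-1,k)$ the $k$th \emph{layer}, and write $b_k$ for the number of points in it. The vector $b=(b_1,\dots,b_J)$ is the \emph{profile}. The sums $S_k=\sum_{i\le k}(b_i-1)$ form a random walk whose steps have mean $0$ and variance $1$.

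The probability that the cycles of $\pi$ not containing the letter $1$ consist of exactly $n_a$ cycles of each length $a$ is $n^{-1}\prod_a(a^{n_a}n_a!)^{-1}$, provided $\sum an_a<n$. Also $\pi$ is counted by $i_m(n)$ exactly when $D$ disjoint collections of these cycles each have total length $n/m$. Comparing with the law of $\Pi$, we obtain
\begin{equation}\label{tilt}
 i_m(n)=\frac{e^J\vartheta^{-J}}n\,\E\big[\vartheta^{-S_J}1_\cE\big],
 \qquad \frac{e^J\vartheta^{-J}}n\sim e^{\gamma(1-\delta_m)}\theta^{-\phi}n^{-\delta_m}.
\end{equation}
Here $\gamma$ is Euler's constant, and we used $\vartheta^{-J}\sim\theta^{-J}e^{-\phi}$.

For integers $r,r'\ge0$ let $Q_k(r,r')=\P(r+S_i\ge0\text{ for all }i\le k,\ r+S_k=r')$. We need two standard facts:
\begin{equation}\label{walk}
 Q_k(r,r')\ll\frac{(r+1)(r'+1)}{(k+1)^{3/2}},\qquad
 \lim_{k\to\infty}k^{3/2}Q_k(r,r')=W(r,r'),
\end{equation}
where $W$ is nondecreasing in each variable. The limit is contained in \cite[Proposition 4.1]{CC}, with $W$ a constant multiple of a product of two renewal functions. For the bound, cut the walk into thirds. Apply the estimate $\P(\min_{i\le k}(\pm S_i)\ge-r)\ll(r+1)/\sqrt{k+1}$ of \cite{Koz} to the first third and to the reversed last third, and the local limit theorem to the middle third.

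For a positive integer $B$ let $\cB$ be the event that $\min_{k\le J}S_k\ge-B$ and $S_J\le B$. By \eqref{walk}, $\P(\cB)\ll_BJ^{-3/2}$.

\begin{lemma}\label{tight}
We have $\E[\vartheta^{-S_J}1_{\cE\setminus\cB}]\ll B^{-1}J^{-3/2}$.
\end{lemma}

\begin{proof}
By \eqref{walk}, walks with $\min S_k\ge-B$ and $S_J>B$ contribute $O(B^2\theta^{-B}J^{-3/2})$. It remains to bound $\E[F1_\cE]$, where $F=\vartheta^{-S_J}1_{\min S_k<-B}$. Deleting points cannot decrease $F$.

If $\sigma(\chi)=x$, then each nonzero colour class of $\chi$ has total length $n/m$. Selecting one point from each such class gives
\[
 1_{\cE}\le\Big(\frac mn\Big)^D\sum_{\substack{t_1,\dots,t_D\in\Pi\\\text{distinct}}}
 a(t_1)\cdots a(t_D)\,1_{x-(a(t_1),\dots,a(t_D))\in\Sigma(\Pi\setminus\{t_1,\dots,t_D\})}.
\]
By the Mecke formula \cite[Theorem 4.4]{LaPe}, the expectation of a sum over distinct points is found by integrating over those points, the remaining points being a copy of $\Pi$. This gives the local-to-global bound
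\[
 \E[F1_\cE]\le\Big(\frac{m\vartheta}n\Big)^D\sum_{a\in\{1,\dots,n\}^D}\E\big[F1_{x-a\in\Sigma(\Pi)}\big]
 \ll n^{-D}\,\E\big[F\,|\Sigma(\Pi)|\big].
\]
The first $k$ layers have $m^{k+S_k}$ colourings, and lengths in layer $k+i$ are $O(q^{J-k-i})$. So for every $k$, by Jensen's inequality,
\[
 |\Sigma(\Pi)|\ll m^{k+S_k}q^{(J-k)D}\Big(1+\sum_{i\ge1}q^{-i}b_{k+i}\Big)^D
 \ll n^Dm^{S_k}\Big(1+\sum_{i\ge1}q^{-i}(b_{k+i})_D\Big).
\]
Take $k$ to be a time at which the walk attains its minimum $-r$. Weighting by $(b_{k+i})_D$ has the same effect on an expectation as adding $D$ to $b_{k+i}$. Hence the steps after time $k$ contribute a factor
\[
 \ll\E\big[\vartheta^{-S_{J-k}};\ \min_{i\le J-k}S_i\ge-D\big]\ll(J-k+1)^{-3/2}.
\]
It follows that
\[
 \E[F1_\cE]\ll\sum_{r>B}\Big(\frac\vartheta m\Big)^r\sum_{k=0}^J\frac{Q_k(r,0)}{(J-k+1)^{3/2}}
 \ll J^{-3/2}\sum_{r>B}r\Big(\frac\vartheta m\Big)^r .
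\]
This is enough, as $\vartheta\to\theta<m$.
\end{proof}

Let $C>B$ be an integer and write $k^*=\min(k,J-k)$. A profile is \emph{regular} if it satisfies $\cB$ and
\[
 S_k\ge(k^*)^{1/10}-C,\qquad b_k\le Ck\qquad(1\le k\le J).
\]

\begin{lemma}\label{regular}
The probability that $\cB$ holds and the profile is not regular is $O_B((C-B)^{-2}J^{-3/2})$.
\end{lemma}

\begin{proof}
By \eqref{walk}, $\P(\cB,\ S_k=r)\ll_B(r+B+1)^2(k^*+1)^{-3/2}J^{-3/2}$. On $\cB$ the first condition can fail only if $k^*>(C-B)^{10}$, and for such $k$ it fails with probability $O_B((k^*)^{-6/5}J^{-3/2})$. For the second condition,
\[
 \P(\cB,\ b_k>Ck)\le\frac{\E[(b_k)_21_\cB]}{(Ck)^2}
 \le\frac{\P(\min S_i\ge-B-2,\ S_J\le B)}{(Ck)^2}\ll_B\frac{J^{-3/2}}{(Ck)^2}.
\]
Now sum both bounds over $k$.
\end{proof}

\section{The second moment in Theorem~\ref{main}}\label{sec:second}

In this section and in Section~\ref{sec:resample} we fix $B$ and $C$, and \emph{condition on a regular profile}. Implied constants may depend on $B$ and $C$, and all estimates are uniform in the profile. Let $K=K(n)\le\log J$ be any sequence of integers tending to infinity. Write $\Ptop$ and $\Pbot$ for the sets of points in the first $K$ and the last $K$ layers.

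Number the points $1,\dots,N$ in order of their layers, using a random order within each layer. Thus $N=J+S_J=J+O(1)$. Let $k(i)$ be the layer of point $i$. The lengths $a_i\asymp q^{J-k(i)}$ are independent. The mass function $\lambda_i$ of $a_i$ is supported on an interval, where it equals $\vartheta/a$ except that it may be smaller at the endpoints. Therefore
\begin{equation}\label{smooth}
 \max_a\lambda_i(a)+\sum_a|\lambda_i(a+1)-\lambda_i(a)|\ll q^{k(i)-J}.
\end{equation}
Regularity has the following consequences. We have $i-k(i)\ge S_{k(i)-1}$, and $\sqrt{i/C}\le k(i)\le i+B$. The points after layer $k\ge1$ have total length $O(nkq^{-k})$. The last $L$ layers contain at most $L+2B$ points, of total length $O_L(1)$. Finally, the weights $w_i=q^{k(i)-i}$ sum to $O(q^{-S_{k-1}})$ over layer $k$, so
\begin{equation}\label{weights}
 \sum_iw_i\ll1,\qquad\sum_{L<k(i)\le J-L}w_i\ll\frac1L .
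\end{equation}

Fix $j\ge0$ and \emph{mark} the $j$ points numbered $\lfloor J/2\rfloor+1,\dots,\lfloor J/2\rfloor+j$. They lie in neither $\Ptop$ nor $\Pbot$, and their lengths are $\gg_jn^{1/2}$ and $o(n/K)$. We always take $n$ large in terms of $j$. Terms $o(1)$ may depend on $j$, but implied constants do not unless this is indicated. Define
\[
 R(y)=\#\{\text{colourings $\chi$ of the unmarked points outside $\Pbot$}:\ y-\sigma(\chi)\in\Sigma(\Pbot)\}.
\]
We will show that $R$ is evenly distributed in $\cY=\{y\in\Z^D:|y-x|\le n/K\}$. The group $\cS_D$ permutes the nonzero colours and the coordinates, and $R(\eta y)=R(y)$ for $\eta\in\cS_D$. Call $y$ and $y'$ \emph{separated} if $|y'-\eta y|>\log n$ for all $\eta\in\cS_D$.

The next lemma is the only place where $m\le4$ is needed. Let $\Omega=\{e_0,\dots,e_D\}^2\subset\R^{2D}$.

\begin{lemma}\label{subspace}
Let $V$ be a subspace spanned by elements of $\Omega$, with $\one\in V$. Then $\dim V\ge D$ and $|V\cap\Omega|\le q^{\dim V}$. The latter inequality is strict if $D<\dim V<2D$. If $\dim V=D$, then $V=\{(y,\eta y):y\in\R^D\}$ for some $\eta\in\cS_D$.
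\end{lemma}

\begin{proof}
Form a bipartite graph on two copies of $\{0,\dots,D\}$ by joining $c$ to $c'$ when $(e_c,e_{c'})\in V$. The two zeros are joined, and there is no isolated vertex because $\one\in V$. So the graph has $m-\ell$ components for some $0\le\ell\le D$. Linear forms vanishing on $V$ correspond to functions that are constant on components and vanish on the component of the zeros. Hence $\dim V=2D-(m-\ell-1)=D+\ell$. If $\ell=0$ the graph is a perfect matching, which gives the last claim.

If the components have $s_i$ and $s_i'$ vertices on the two sides, then by convexity
\[
 |V\cap\Omega|\le\sum_i\tfrac12(s_i^2+s_i'^2)\le(\ell+1)^2+D-\ell .
\]
This equals $q^{D+\ell}$ for $\ell=0$ and $\ell=D$. The remaining cases are $5<3^{3/2}$, $6<4^{4/3}$ and $10<4^{5/3}$.
\end{proof}

\begin{lemma}\label{moments}
The following hold uniformly for $y,y'\in\cY$.
\begin{enumerate}
\item[\textup{(a)}] $\E R(y)\ll m^{-j}$ and $\E R(y)R(y')\ll1$.
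\item[\textup{(b)}] If the coordinates of $y$ differ pairwise by more than $\log n$, then $\E R(y)(R(y)-1)\ll m^{-2j}+o(1)$.
\item[\textup{(c)}] As $(y,y')$ ranges over the separated pairs, $\E R(y)R(y')$ varies by $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair of colourings of all the unmarked points is a sequence $(v_i)$ in $\Omega$. The product $R(y)R(y')$ is at most the number of such sequences with
\begin{equation}\label{system}
 \sum_ia_iv_i=(y,y').
\end{equation}
Let $V_i$ be the span of the entries with index at most $i$. There are finitely many possible subspaces, we have $(y,y')/n=\one/m+o(1)$, and $\sum_{i>i_0}a_i/n$ is small for large $i_0$. So there is $i_0=O(1)$ such that \eqref{system} forces $\one\in V_{i_0}$. We consider only sequences with this property.

Similarly, a single colouring with sum $y$ uses every nonzero colour among the first $i_0$ points. By \eqref{smooth}, each of the $m^{N-j}$ colourings therefore has sum $y$ with probability $O(n^{-D})$. This proves the first part of (a).

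Call $i$ a \emph{pivot} if $V_i\ne V_{i-1}$. There are at most $2D$ pivots, and \eqref{system} determines their lengths in terms of the other lengths. So if $P$ is the set of pivots, \eqref{system} has probability $O(\prod_{i\in P}q^{k(i)-J})$. Given $P$, there are $O(1)$ choices for the entries at the pivots, and these determine all the $V_i$. By Lemma~\ref{subspace}, the number of sequences is then
\begin{equation}\label{count}
 \ll\prod_{\substack{i>i_0\\\text{unmarked}}}|V_i\cap\Omega|
 \le\prod_{i\text{ unmarked}}q^{\dim V_i}\ll\prod_{i\in P}q^{N-i}.
\end{equation}
Thus sequences with pivot set $P$ contribute $O(\prod_{i\in P}w_i)$ to the expected number of solutions of \eqref{system}. By \eqref{weights}, this completes the proof of (a).

Fix a large $L$. By \eqref{weights}, sequences with a pivot in one of the layers $L+1,\dots,J-L$ contribute $O(1/L)$. For any other sequence, $V_i$ takes a constant value $V\ni\one$ on those layers. There are three cases.

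If $D<\dim V<2D$, the strict inequality in Lemma~\ref{subspace} saves a factor exponential in $N$ in \eqref{count}. These sequences contribute $o(1)$.

If $\dim V=D$, the two colourings satisfy $\chi'=\eta\chi$ outside the last $L$ layers, for some $\eta\in\cS_D$. Hence $|y'-\eta y|=O_L(1)$. This is impossible in (c). In (b), where $y'=y$, it forces $\eta=1$. The colourings then agree outside $\Pbot$, and such pairs are not counted by $R(y)(R(y)-1)$.

If $\dim V=2D$, all $2D$ pivots precede the marked points, so the last bound in \eqref{count} improves by a factor $q^{-2Dj}=m^{-2j}$. Letting $n\to\infty$ and then $L\to\infty$ proves (b).

For (c), call a sequence \emph{generic} if its entries in the first $L$ layers span $\R^{2D}$ and each standard basis vector of $\R^{2D}$ occurs at least twice among the next $L$ entries. The second condition fails for a proportion $O(1/L)$ of the choices of those entries. So by the above, nongeneric sequences contribute $O(1/L)+o(1)$. Genericity does not involve $\Pbot$, so
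\[
 \E R(y)R(y')=\E\sum_{z,z'\in\Sigma(\Pbot)}\ \sum_{v\text{ generic}}\lambda_v(y-z,y'-z')+O(1/L)+o(1).
\]
Here $v$ is now indexed by the unmarked points outside $\Pbot$, and $\lambda_v$ is the mass function of $\sum a_iv_i$.

For generic $v$, the function $\lambda_v$ has a convolution factor that is a product, over the $2D$ coordinates, of functions $\lambda_i*\lambda_{i'}$ with $i,i'=O_L(1)$. By \eqref{smooth}, each of these is $O_L(1/n)$ and has increments $O_L(1/n^2)$. So each term varies by $O_L(n^{-2D}/K)$ as $y,y'$ range over $\cY$. There are at most $m^{2N}\ll n^{2D}$ terms. Letting $n\to\infty$ and then $L\to\infty$ proves (c).
\end{proof}

Let $\psi(y)=\prod_{c=1}^D\max(0,1-|y_c|)$ and define
\begin{equation}\label{Lambda}
 \Lambda=\Big(\frac Kn\Big)^Dm^{N-|\Ptop|-|\Pbot|}\,|\Sigma(\Pbot)|
 \sum_{\chi}\psi\Big(\frac{K(\sigma(\chi)-x)}n\Big),
\end{equation}
where $\chi$ runs over the colourings of $\Ptop$. This depends only on $N$, $\Ptop$ and $\Pbot$.

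\begin{lemma}\label{equi}
We have $\E\Lambda\ll1$. Uniformly over probability measures $\rho$ on $\cY$ with $\max_y\rho(y)\le2n^{-1/3}$,
\[
 \E\Big|\sum_y\rho(y)R(y)-m^{-j}\Lambda\Big|^2=o(1).
\]
\end{lemma}

\begin{proof}
First take $\rho=\rho_0$, where $\rho_0(y)$ is proportional to $\psi(K(y-x)/n)$. Then
\[
 \sum_y\rho_0(y)R(y)=\Big(1+O\Big(\frac Kn\Big)\Big)\Big(\frac Kn\Big)^D
 \sum_\chi\sum_{z\in\Sigma(\Pbot)}\psi\Big(\frac{K(\sigma(\chi)+z-x)}n\Big),
\]
with $\chi$ running over colourings of the unmarked points outside $\Pbot$. There are $O(n^D)$ terms. Discarding from $\sigma(\chi)+z$ the contribution of the points outside $\Ptop$ changes each term by $O(K^2q^{-K})$. So the left side is $m^{-j}\Lambda+o(1)$, uniformly over all outcomes. With $j=0$, Lemma~\ref{moments}(a) now gives $\E\Lambda\ll1$.

For general $\rho$, expand $\E|\sum_y(\rho(y)-\rho_0(y))R(y)|^2$ into four sums. In each of them the nonseparated pairs have total weight $O(n^{-1/3}(\log n)^D)$. By Lemma~\ref{moments}(a) and (c) the four sums agree up to $o(1)$, and so they cancel.
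\end{proof}

\section{The main term in Theorem~\ref{main}}\label{sec:poisson}

\subsection{A Poisson approximation}\label{sec:resample}

Put $\Psi_K=1_{\|\Ptop\|<n}\,(1-e^{-\Lambda/D!})$.

\begin{proposition}\label{poisson}
Conditionally on a regular profile, $\P(\cE)=\E\Psi_K+o(1)$.
\end{proposition}

\begin{proof}
Let $a\in\Z^j$ be the vector of marked lengths. For $\omega\in\{0,\dots,D\}^j$ write $A_\omega a$ for the sum of the corresponding colouring of the marked points. Thus the rows of the matrix $A_\omega$ are the indicators of the nonzero colour classes. Put
\[
 R_\omega=R(x-A_\omega a),\qquad I_\omega=1_{R_\omega>0}.
\]
Then $x\in\Sigma(\Pi)$ if and only if some $I_\omega$ equals $1$, and $I_\omega$ depends only on the $\cS_D$-orbit of $\omega$. Let $\cW$ be a set of orbit representatives for those $\omega$ that use all $m$ colours, so that $|\cW|\sim m^j/D!$ as $j\to\infty$. Let $X=\sum_{\omega\in\cW}I_\omega$. Fix a large $M$, and let $G$ be the indicator of the event that $\|\Ptop\|<n$ and $\Lambda\le M$.

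At most $mD^j$ colourings $\omega$ omit a colour, and $\E I_\omega\ll m^{-j}$ for each of them. We have $\P(\Lambda>M)\ll1/M$. Also $\P(\|\Ptop\|<n\le\|\Pi\|)\ll Kq^{-K}$, by \eqref{smooth} applied to the first point. Hence
\begin{equation}\label{reduce}
 \P(\cE)=\E[G1_{X>0}]+O\big((D/m)^j+1/M\big)+o(1).
\end{equation}
We claim that, for each fixed $k\ge1$,
\begin{equation}\label{factorial}
 \E[G\cdot(X)_k]-\E[G\cdot(\Lambda/D!)^k]\longrightarrow0
 \qquad\text{as $n\to\infty$ and then $j\to\infty$}.
\end{equation}
Since $G\Lambda\le M$, the Bonferroni inequalities then show that $\E[G1_{X>0}]-\E[G(1-e^{-\Lambda/D!})]$ tends to zero in the same sense. The proposition follows from \eqref{reduce} on letting $M\to\infty$. It remains to prove \eqref{factorial}.

\medskip\noindent\emph{Resampling.}
Suppose that $h\in\Z^j$ is fixed and $A_\omega h\ne0$. Let $F$ be a function of $a$ and of the unmarked points that is invariant under $a\mapsto a+h$. Suppose that its mean square over the unmarked points is bounded, uniformly for $\|a\|_1\le n/K$. Then
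\begin{equation}\label{decouple}
 \E[FR_\omega]=m^{-j}\,\E[F\Lambda]+o(1).
\end{equation}
Indeed, for each such $a$ the mean of $FR_\omega$ over the unmarked points is bounded, by Cauchy--Schwarz and Lemma~\ref{moments}(a). By \eqref{smooth}, the laws of $a$ and $a+th$ are within $O_{j,h}(n^{-1/6})$ in total variation for $1\le t\le n^{1/3}$. So, with error $o(1)$, we may replace $R_\omega$ by the average of $R(x-A_\omega a-tA_\omega h)$ over these $t$. For each $a$, Lemma~\ref{equi} applies to this average, and Cauchy--Schwarz gives \eqref{decouple}.

In a tuple $(\omega_1,\dots,\omega_k)$ of distinct elements of $\cW$, call $\omega_l$ \emph{free} if some $h\in\Z^j$ is killed by $A_{\omega_1},\dots,A_{\omega_{l-1}}$ but not by $A_{\omega_l}$. The first entry is always free. If $d$ entries are free, then
\begin{equation}\label{peel}
 \E[GI_{\omega_1}\cdots I_{\omega_k}]\le(Mm^{-j})^d+o(1).
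\end{equation}
To see this, drop the nonfree factors. Then remove the free ones from last to first, using $I_\omega\le R_\omega$, \eqref{decouple} and $G\Lambda\le MG$.

\medskip\noindent\emph{Degenerate tuples.}
A tuple of $d$ colourings assigns to each marked point a \emph{pattern} in $\{0,\dots,D\}^d$. Call the tuple \emph{full} if all $m^d$ patterns occur. If $\omega_l$ is not free, the rows of $A_{\omega_l}$ are linear combinations of rows belonging to free entries. The colour $\omega_l(i)$ is therefore a function of the pattern that the free entries assign to $i$. So there are $O_k((m^d-1)^j)$ tuples having $d$ free entries that do not form a full $d$-tuple. By \eqref{peel}, these tuples contribute $O_{k,M}((1-m^{-k})^j)+o(1)$ to $\E[G\cdot(X)_k]$, which is negligible.

Suppose instead that the free entries form a full tuple. We claim that every entry is then free. If $\omega_l$ is not, the indicator of each of its $m$ colour classes, as a function of the pattern $z\in\{0,\dots,D\}^d$, has the form $F_1(z_1)+\dots+F_d(z_d)$. It takes exactly two values, so exactly one $F_s$ is nonconstant. The colour classes are nonempty and disjoint, so $s$ is the same for all of them. Thus $\omega_l$ is obtained from a single free entry by a surjective, and hence bijective, map of the colours. This map fixes $0$, since all rows belonging to free entries vanish at the zero pattern. That contradicts the choice of $\cW$.

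\medskip\noindent\emph{Full tuples.}
We are left with the full $k$-tuples, whose number is asymptotic to $(m^j/D!)^k$ as $j\to\infty$. In a full tuple every entry is free, in whichever order the entries are listed.

For $\omega\in\cW$, the difference of two coordinates of $x-A_\omega a$ is a nonzero linear form in $a$. By \eqref{smooth} it exceeds $\log n$ in absolute value with probability $1-o(1)$. So Lemma~\ref{moments}(a) and (b) give
\[
 \E[R_\omega-I_\omega]\le\E R_\omega(R_\omega-1)\ll m^{-2j}+o(1).
\]
Listing $\omega_l$ first and arguing as for \eqref{peel}, we deduce that
\[
 \E\big[G\cdot(R_{\omega_l}-I_{\omega_l})I_{\omega_1}\cdots I_{\omega_{l-1}}\big]\ll_{k,M}m^{-j(l+1)}+o(1).
\]
For $l=k,k-1,\dots,1$ in turn, replace $I_{\omega_l}$ by $R_{\omega_l}$ using this bound, and then by $m^{-j}\Lambda$ using \eqref{decouple}. The result is
\[
 \E[GI_{\omega_1}\cdots I_{\omega_k}]=m^{-jk}\,\E[G\Lambda^k]+O_{k,M}(m^{-j(k+1)})+o(1).
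\]
Summing over the full tuples proves \eqref{factorial}.
\end{proof}

\subsection{Passing to the limit}\label{sec:limit}

We now stop conditioning on the profile. Fix $B$. Proposition~\ref{poisson} and Lemma~\ref{regular}, with $C$ arbitrarily large, show that $J^{3/2}\E[\vartheta^{-S_J}1_\cB(1_\cE-\Psi_K)]\to0$. This holds however slowly $K(n)$ tends to infinity, so
\begin{equation}\label{double}
 \lim_{K\to\infty}\limsup_{n\to\infty}J^{3/2}\,\big|\E[\vartheta^{-S_J}1_\cB(1_\cE-\Psi_K)]\big|=0.
\end{equation}

Fix $K$. Let $\Pi^+$ and $\Pi^-$ be independent Poisson processes of rate $1$ on $(0,K)$. Give $t\in\Pi^+$ the length $q^{-t}$, and give $t\in\Pi^-$ the length $a$ for which $H_{a-1}<t/\theta\le H_a$. Put
\[
 Z_K=\frac{(e^\gamma K)^D}{D!}\,m^{-|\Pi^+|-|\Pi^-|}\,|\Sigma(\Pi^-)|
 \sum_\chi\psi\big(K(\sigma(\chi)-\one/m)\big),
\]
the sum being over colourings of $\Pi^+$. Let $S^+_k=|\Pi^+\cap(0,k)|-k$ and $S^-_k=k-|\Pi^-\cap(0,k)|$. For integers $r,r'\ge0$ define a measure on $[0,\infty]$ by
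\[
 \mu^K_{r,r'}(U)=\E\Big[W(r+S_K^+,r'+S_K^-);\
 \min_{k\le K}S^+_k\ge-r,\ \min_{k\le K}S^-_k\ge-r',\ \|\Pi^+\|<1,\ Z_K\in U\Big].
\]
These measures increase with $r$ and $r'$. Splitting off the first and last $K$ steps in $Q_J(r,r')$ and applying Fatou's lemma shows that $\mu^K_{r,r'}$ has mass at most $W(r,r')$. So there is a sequence of $K$ along which, for all $r$ and $r'$, the measure $\mu^K_{r,r'}$ converges weakly on $[0,\infty]$ to some $\mu_{r,r'}$. The limits also increase with $r$ and $r'$. Let $\mu_*$ be their supremum.

Now let $n\to\infty$ along any sequence on which $\phi$ converges, say to $\phi_0$. Couple the processes by $\Ptop=\Pi^+$ and $\Pbot=J-\Pi^-$. Almost surely, the lengths in $\Ptop$ divided by $n$ converge to those in $\Pi^+$, and the lengths in $\Pbot$ eventually equal those in $\Pi^-$. Also $m^J/n^D\to m^{\phi_0}e^{D\gamma}$. Hence, on putting $N=J+s$ in \eqref{Lambda}, we have $\Lambda/D!\to m^{s+\phi_0}Z_K$.

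Let $|s|\le B$. Given $\Pi^+$ and $\Pi^-$, the event $\cB\cap\{S_J=s\}$ requires $\min S^+_k\ge-B$ and $\min S_k^-\ge-B-s$. It then has probability $Q_{J-2K}(B+S_K^+,B+s+S_K^-)$. Since $\P(\|\Pi^+\|=1)=0$, dominated convergence and \eqref{walk} give
\[
 J^{3/2}\,\E[\vartheta^{-S_J}1_\cB\Psi_K]\longrightarrow
 \sum_{|s|\le B}\theta^{-s}\int\big(1-\exp(-m^{s+\phi_0}z)\big)\,d\mu^K_{B,B+s}(z).
\]
Let $K\to\infty$ along the chosen sequence and use \eqref{double}. Then let $B\to\infty$, using Lemma~\ref{tight} and monotone convergence. By \eqref{tilt} we arrive at
\begin{equation}\label{final}
 n^{\delta_m}(\log n)^{3/2}\,i_m(n)\longrightarrow\frac{e^{\gamma(1-\delta_m)}}{\theta^{3/2}}
 \int\sum_{s\in\Z}\theta^{-s-\phi_0}\big(1-\exp(-m^{s+\phi_0}z)\big)\,d\mu_*(z).
\end{equation}

By \eqref{efk1} this limit is finite and positive. The integrand vanishes at $z=0$. It is infinite at $z=\infty$, so $\mu_*$ has no mass there. At $z=m^t$ it equals $\theta^tg_m(-\phi_0-t)$. Define $\mu_m$ to be the image of the measure $e^{\gamma(1-\delta_m)}\theta^{t-3/2}\,d\mu_*(m^t)$ under $t\mapsto t-\theta\gamma\bmod1$. It is finite and nonzero, because $g_m\asymp1$. Since $\theta\log n\to-\phi_0-\theta\gamma$ modulo $1$, the right side of \eqref{final} is the limit of $(g_m*\mu_m)(\theta\log n)$. The measure $\mu_m$ does not depend on the sequence of $n$, and every sequence has a subsequence on which $\phi$ converges. Theorem~\ref{main} follows.

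\section{Imprimitive transitive subgroups}\label{sec:imprimitive}

Here we prove Theorem~\ref{imprimitive}(b). Thus $n$ is composite, $o(1)$ refers to the limit $p\to\infty$, and $\nu$ denotes a divisor of $n$ with $1<\nu<n$. Note that $M(n)\ge1+\sum_\nu n^{1/(\nu-1)}\ge\tau(n)-1$. A fixed set is \emph{cyclic} if it consists of a single cycle.

\subsection{The upper bound}

\begin{lemma}\label{structure}
Let $n=\nu s$ with $\nu\ge100$ and $s$ sufficiently large. The probability that $\pi$ preserves a system of $\nu$ blocks of size $s$, but has no core of any of the types
\[
 (0,\nu),\qquad(s,\nu-1),\qquad(0,s),\qquad(s,s),
\]
is $O(s^{-1/20}n^{-1+1/s})$.
\end{lemma}

\begin{proof}
In $(*)$, let $j$ be the number of parts $d_i=1$, and call $A_i$ \emph{large} if $d_i\ge2$. Suppose that $j\le1$. If there is just one large set, or if all large sets are cyclic, then the union of the large sets is a core of a listed type. We must bound the probability of all other configurations.

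Write $u(ds,d)=1/(ds)+v_d$, where the first term accounts for single cycles, and put
\[
 \sum_N\alpha_Nz^N=\exp\Big(\sum_{d\ge2}\frac{z^d}{ds}\Big),\qquad
 \sum_N\beta_Nz^N=\exp\Big(\sum_{d\ge2}v_dz^d\Big).
\]
The expected number of unordered families of large sets with total size $Ns$ is $\sum_k\alpha_{N-k}\beta_k$. For $N\ge2$ this equals $\alpha_N+v_N+\xi_N$, where
\[
 \xi_N=\beta_N-v_N+\sum_{0<k<N}\alpha_{N-k}\beta_k
\]
accounts for the families with at least two members, not all cyclic.

We have $\alpha_N\le u(Ns,s)\le n^{1/s}/(Ns)$ for $1\le N\le\nu$. By \eqref{u},
\[
 v_d\le\frac{e^{(1+\log s)/d}-1}{ds}\le\frac{(1+\log s)(es)^{1/d}}{d^2s}
 \le\begin{cases}s^{-0.45}d^{-2}&(d\ge2),\\ s^{-0.85}d^{-2}&(d\ge10).\end{cases}
\]
The coefficient of $z^N$ in $\exp(\sum_dz^d/d^2)$ is $O(N^{-2})$ by \cite[Lemma 6.3]{EFK}. Hence $\beta_k\ll s^{-0.45}k^{-2}$ for $k\ge1$. A partition of $N\ge20$ with more than one part either has at least three parts or has a part of size at least $10$. So also $\beta_N-v_N\ll s^{-1.3}N^{-2}$ for $N\ge20$. Therefore
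\[
 \xi_N\ll s^{-0.3}n^{-1+1/s}\qquad(\nu/2\le N\le\nu).
\]
This deals with $j\le1$.

For $j\ge2$ the probability is at most $i_j(js)\sum_k\alpha_{\nu-j-k}\beta_k$. Counting $t$ ordered fixed sets of size $2s$, each splitting into two fixed halves, together with $j-2t$ unordered fixed sets of size $s$, we get
\[
 i_j(js)\le\frac{i_2(2s)^t}{(j-2t)!}\ll_t\frac{s^{-0.08t}}{(j-2t)!}\qquad(2t\le j).
\]
For $j\le\nu/2$ take $t=1$. Here $N=\nu-j\ge50$, so $v_N\le(Ns)^{-1+1/N}\ll s^{0.02}/n$. These $j$ contribute $O(s^{-0.06}n^{-1+1/s})$ in total. For $j>\nu/2$ take $t=20$, and use $\sum_k\alpha_{\nu-j-k}\beta_k\le\sum_k\beta_k\ll1$. These $j$ contribute $O(s^{-1.6}/\nu)=O(s^{-0.6}/n)$.
\end{proof}

Sum Lemma~\ref{structure} over $\nu$. Outside an event of probability $O(p^{-1/20}M(n)/n)$, an imprimitive $\pi$ has a core of type $(0,\nu)$, $(\nu,\nu)$ or $(n/\nu,\nu-1)$ for some $\nu$. A cyclic core of the first kind is an $n$-cycle. A cyclic core of the second kind is also a core of the third kind, with $n/\nu$ in place of $\nu$. The expected number of noncyclic cores of type $(r,d)$ is $u(n-r,d)-1/(n-r)$. All our types have $r\le n/p$, so \eqref{u} gives
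\[
 nI(n)\le1+(1+o(1))\sum_\nu\big(2(n^{1/\nu}-1)+n^{1/(\nu-1)}\big)+o(M(n))=(1+o(1))M(n).
\]

\subsection{The lower bound}

Let $\mathcal L$ be the set of primes $\ell\le(\log n)^2$ dividing $n$. We first note that
\begin{equation}\label{composite}
 \sum_{\nu\notin\mathcal L}\big(n^{1/(\nu-1)}-1\big)=o(M(n)).
\end{equation}
Indeed, each term with $\nu>(\log n)^{4/3}$ is $o(1)$. Any other $\nu\notin\mathcal L$ is composite, so $p^2\le\nu\le(\log n)^{4/3}$. If such $\nu$ exist, then $p\le(\log n)^{2/3}$ and they contribute at most $(\log n)^2n^{1/(p^2-1)}=o(n^{1/p})$.

Let $Y$ count the following objects:
\begin{enumerate}
\item[(i)] cycles of length $n-s$, where $s=0$ or $s$ is a divisor of $n$ with $1<s<n$;
\item[(ii)] noncyclic cores of types $(0,\ell)$, $(\ell,\ell)$ and $(n/\ell,\ell-1)$ with $\ell\in\mathcal L$, counted once for each type.
\end{enumerate}
By $(*)$, $\pi$ is imprimitive if $Y>0$. By \eqref{u} and \eqref{composite},
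\[
 n\,\E Y=\tau(n)-1+\sum_{\ell\in\mathcal L}\big(n^{1/(\ell-1)}+2n^{1/\ell}-3\big)+o(M(n))=(1+o(1))M(n).
\]
As $\P(Y>0)\ge\E Y-\E\binom Y2$, it suffices to show that the expected number of pairs of objects is $o(M(n)/n)$. Two objects of kind (i) cannot occur together.

Condition on having a cycle of length $n-s$ as in (i). A noncyclic core of type $(r,d)$ must contain that cycle properly. So $s>r$, and the expected number of such cores is at most $u(s-r,d)\le(s-r)^{-3/4}$. The types $(0,\ell)$ and $(\ell,\ell)$ require $\ell\mid s$, and contribute $O(s^{-3/4}\log s)$ in total. For the type $(n/\ell,\ell-1)$ we have $s-r\ge n/\ell^2$, so these types contribute $n^{-3/4+o(1)}$. Hence mixed pairs contribute $o(\tau(n)/n)$.

Next consider different sets $A$ and $A'$ that are cores of types $(r,d)$ and $(r',d')$. Put $a=|A\setminus A'|$ and $a'=|A'\setminus A|$. The set $A\cap A'$ has size at least $n/2$ and is $[d,d']$-divisible, where $[d,d']$ is the least common multiple. So the expected number of such pairs is
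\[
 \ll n^{-1+1/[d,d']}\sum_{\substack{a,a'\ge0,\ (a,a')\ne(0,0)\\a-a'=r'-r}}u(a,d)u(a',d')
 \ll n^{-1+1/[d,d']}\,(p+|r-r'|)^{-1/2}.
\]
In the last step we used that $u(a,d)$ vanishes for $0<a<p-1$ and is at most $a^{-3/4}$ for larger $a$.

If the two types differ and one of them is $(n/\ell,\ell-1)$, then $|r-r'|\gg n/(\log n)^4$. All such pairs together contribute at most $n^{-5/4+o(1)}$. In the other cases $[d,d']$ is $\ell-1$, $\ell$ or $\ell\ell'$ with distinct $\ell,\ell'\in\mathcal L$, and each value arises from $O(1)$ pairs of types. These contribute $O(p^{-1/2}M(n)/n)$.

Finally, one set can be counted under two types only if they are $(0,\ell)$ and $(0,\ell')$. This has probability at most $(n^{1/(\ell\ell')}-1)/n$, and the sum over $\ell\ne\ell'$ is $o(M(n)/n)$ by \eqref{composite}. This completes the proof of Theorem~\ref{imprimitive}.

\section{Primitive subgroups}\label{sec:primitive}

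In this section the letters $m$, $q$, $G$ and $L$ are given new meanings. We use two consequences of the classification of finite simple groups.

\begin{theorem}[Guest--Spiga {\cite[Theorem 1.1]{GuSp}}]\label{gusp}
Let $G$ be a finite primitive group. Suppose that some element of $G$ has no cycle whose length equals its order. Then $\cA_m^r\le G\le\cS_m\wr\cS_r$, acting on $r$-tuples of $k$-subsets of $\{1,\dots,m\}$, for some $m\ge5$ and $k,r\ge1$.
\end{theorem}

\begin{theorem}[Guest--Morris--Praeger--Spiga {\cite[Theorem 1.3]{GMPS}}]\label{gmps}
Let $G$ be a primitive group of sufficiently large degree $n$ with an element of order at least $n/4$. Then the socle of $G$ is elementary abelian, or is $\cA_m^r$ acting on $r$-tuples of $k$-subsets, or is $\mathrm{PSL}_d(q)^r$ acting on $r$-tuples of projective points or of hyperplanes.
\end{theorem}

The next lemma is a version of the cycle counts in \cite[Section 7]{EFK} that allows $k$ and $r$ to be unbounded.

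\begin{lemma}\label{manycycles}
Let $n$ be large. Suppose that $\pi\in\cS_n$ lies either in $\cS_m$ acting on $k$-subsets, with $2\le k\le m/2$, or in $\cS_m\wr\cS_r$ acting on $\{1,\dots,m\}^r$, with $m\ge5$ and $r\ge2$. Then $\pi$ is imprimitive or has more than $5\log n$ cycles.
\end{lemma}

\begin{proof}
An element of $\cS_m$ with $c$ cycles has at least $(m-c)/2+\binom c2\ge(m-1)/2$ orbits on $2$-subsets. By the Livingstone--Wagner theorem \cite{LW}, it has at least as many on $k$-subsets. This settles the first case if $m>11\log n$. Otherwise $\pi$ has order at most $\exp(O(\sqrt{m\log m}))=n^{o(1)}$ by Landau's bound, and so has $n^{1-o(1)}$ cycles.

In the second case, suppose that the image of $\pi$ in $\cS_r$ fixes a nonempty proper set of coordinates. Then the fibres of the projection to those coordinates are blocks, and $\pi$ is imprimitive. Otherwise $\pi$ is conjugate to $(y_1,\dots,y_r)\mapsto(y_2,\dots,y_r,h(y_1))$ for some $h\in\cS_m$. If $h$ has a cycle of length $l\ge\sqrt m$, then $\pi$ has at least $l^r/(rl)\ge n^{1/4}/r$ cycles on the $r$th Cartesian power of that cycle. If not, $h$ has $c>\sqrt m$ cycles, so $c\ge3$. The multiset of cycles of $h$ containing $y_1,\dots,y_r$ is preserved by $\pi$. Hence $\pi$ has at least $\binom{c+r-1}r\ge\max(\sqrt m,r^2/2)$ cycles. Both bounds exceed $5r\log m$ when $n=m^r$ is large.
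\end{proof}

\begin{lemma}\label{longcycle}
Let $L$ be the length of the longest cycle of $\pi$. The probability that $\pi$ has more than $5\log n$ cycles, or that $\pi^L=1$ and $L\le n-n^{1/5}$, is at most $n^{-6/5+o(1)}$.
\end{lemma}

\begin{proof}
The mean of $2^{\#\text{cycles}}$ is $n+1$, so the first event has probability $O(n^{-2})$. Outside it we have $L\ge n/(5\log n)$, so we may assume that $L(n-L)\gg n^{6/5}$.

Let $\rho(k,L)$ be the proportion of elements of $\cS_k$ with order dividing $L$. Looking at the cycle through a given letter gives the familiar recurrence
\[
 k\rho(k,L)=\sum_{d\mid L,\ d\le k}\rho(k-d,L).
\]
In particular $\rho(k,L)\le2\tau(L)/(k+1)$ for all $k\ge0$. So the remaining probability is at most
\[
 \sum_L\frac{\rho(n-L,L)}L\le n^{-6/5+o(1)}\sum_L\ \sum_{d\mid L,\ d\le n-L}\frac1{n-L-d+1}.
\]
Given $t=n-L-d$, the number $d$ divides $n-t$ and determines $L$. The double sum is therefore at most $\sum_{0\le t<n}\tau(n-t)/(t+1)=n^{o(1)}$.
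\end{proof}

\begin{proof}[Proof of Theorem~\ref{primitive}]
Let $n$ be large and odd. If $n$ is a prime power, the cycle type $(n-1,1)$ occurs in the primitive group $\mathrm{AGL}_1(n)$. If $n-1$ is a power of $2$, the type $(n-2,1,1)$ occurs in the primitive group $\mathrm{PGL}_2(n-1)$. Neither type is imprimitive, since a block containing a fixed point is a fixed set and so has size $1$, $2$, $n-1$ or $n$. The two types have probabilities $1/(n-1)$ and $1/(2(n-2))$. They therefore contribute $\eps(n)/n+O(n^{-2})$ to $P^*(n)$.

Conversely, suppose that $\pi$ is counted by $P^*(n)$ and lies outside the event in Lemma~\ref{longcycle}. Let $G\ne\cS_n,\cA_n$ be a primitive group containing $\pi$. We will show that $\pi$ is one of the permutations just described. By Theorem~\ref{gusp} and Lemma~\ref{manycycles}, $\pi$ has order $L$. Hence $L>n-n^{1/5}$. By Theorem~\ref{gmps} and Lemma~\ref{manycycles}, either $G$ is affine, or $G\le\mathrm{P\Gamma L}_d(q)$ acts on the $n=(q^d-1)/(q-1)$ points of a projective space. (For hyperplanes, pass to the dual space.)

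In the affine case $n$ is a prime power. The linear part of $\pi$ is irreducible, since the cosets of an invariant subspace are blocks. So we may identify $\pi$ with a map $y\mapsto\alpha y+\beta$ on $\F_n$. If $\alpha=1$, all cycles have the same length and $\pi$ is an $n$-cycle, which is excluded. If $\alpha\ne1$, there is one fixed point and the other cycles have equal length. Thus the type is $(n-1,1)$.

In the projective case, lift $\pi$ to a semilinear map $g$ whose field automorphism has order $f$, and put $q_0=q^{1/f}$. The linear map $g^f$ commutes with $g$, so its minimal polynomial has coefficients in $\F_{q_0}$. Thus the ring $\F_{q_0}[g^f]$ has at most $q_0^d$ elements, and
\[
 L\le f\,\frac{q_0^d-1}{q_0-1}\le2fn^{1/f}.
\]
As $f\ll\log n$, this forces $f=1$. If $g$ were irreducible, it would act as a multiplication in $\F_{q^d}$. All cycles of $\pi$ would then have the same length, and $\pi$ would be an $n$-cycle. So $g$ is reducible.

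A matrix is similar to its transpose, so $g$ has a proper invariant subspace of dimension $a\ge d/2$. The points of this subspace form a fixed set of size between $q^{a-1}$ and $n/2$, which must avoid the longest cycle. If $d\ge3$, then $q^{a-1}\ge q^{d/4}>n^{1/4}$, contradicting $L>n-n^{1/5}$. Hence $d=2$, the number $q=n-1$ is a power of $2$, and $\pi$ fixes a point. On the other points it acts as a map $y\mapsto\alpha y+\beta$ of $\F_q$. We have $\alpha\ne1$, as $L>2$. So the type is $(n-2,1,1)$.
\end{proof}

\begin{thebibliography}{GMPS15}

\bibitem[CC13]{CC} F. Caravenna and L. Chaumont, An invariance principle for random walk bridges conditioned to stay positive, \emph{Electron. J. Probab.} 18 (2013), no.~60.

\bibitem[DFG08]{DFG} P. Diaconis, J. Fulman and R. Guralnick, On fixed points of permutations, \emph{J. Algebraic Combin.} 28 (2008), 189--218.

\bibitem[EFG16]{EFG} S. Eberhard, K. Ford and B. Green, Permutations fixing a $k$-set, \emph{Int. Math. Res. Not.} (2016), 6713--6731.

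\bibitem[EFK16]{EFK} S. Eberhard, K. Ford and D. Koukoulopoulos, Permutations contained in transitive subgroups, \emph{Discrete Analysis} 2016:12.

\bibitem[For08]{Ford} K. Ford, The distribution of integers with a divisor in a given interval, \emph{Ann. of Math.} 168 (2008), 367--433.

\bibitem[GrS26]{GS} B. Green and M. Sawhney, The proportion of permutations fixing a $k$-set, arXiv:2604.28116 (2026).

\bibitem[GMPS15]{GMPS} S. Guest, J. Morris, C. E. Praeger and P. Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, \emph{Trans. Amer. Math. Soc.} 367 (2015), 7665--7694.

\bibitem[GuS17]{GuSp} S. Guest and P. Spiga, Finite primitive groups and regular orbits of group elements, \emph{Trans. Amer. Math. Soc.} 369 (2017), 997--1024.

\bibitem[Kou10]{Kou} D. Koukoulopoulos, Localized factorizations of integers, \emph{Proc. Lond. Math. Soc.} 101 (2010), 392--426.

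\bibitem[Koz76]{Koz} M. V. Kozlov, On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment, \emph{Theory Probab. Appl.} 21 (1976), 791--804.

\bibitem[LP17]{LaPe} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem[LW65]{LW} D. Livingstone and A. Wagner, Transitivity of finite permutation groups on unordered sets, \emph{Math. Z.} 90 (1965), 393--403.

\bibitem[{\L}P93]{LuPy} T. {\L}uczak and L. Pyber, On random generation of the symmetric group, \emph{Combin. Probab. Comput.} 2 (1993), 505--512.

\end{thebibliography}
\end{document}
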